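\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\Delta}
\newcommand{\ol}[1]{\overline{#1}}

\title[Boundary Reconstruction by Interpolation and Duality]{Boundary Reconstruction
for the Anisotropic Fractional Calder\'on Problem by Interpolation and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng and R\"uland \cite{CR25} that the
source-to-solution map of the fractional Laplace--Beltrami operator determines the
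metric on the measurement set through a high-frequency limit. The energies of orders
$s$ and $-s$ of a wave packet are bounded from above by four local integrals, and the
Cauchy--Schwarz inequality shows that both bounds are attained in the limit. We use
no extension problem, approximate solutions or pseudodifferential calculus. The proof
gives the solution-to-source formula at the same time, and it needs only a continuous
metric instead of a $C^4$ one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The aim of this article is to prove the ``boundary'' reconstruction theorem of Cheng
and R\"uland \cite{CR25} by elementary means. That theorem recovers the metric on the
measurement set in the anisotropic fractional Calder\'on problem. It thereby supplies
the information which the ``interior'' result of \cite{FGKU21} takes as given.

We first describe the setting. Let $(M,g)$ be a closed, connected Riemannian manifold.
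Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $-\D_g$, with
orthonormal eigenfunctions $\phi_0,\phi_1,\dots$, and for $s\in(0,1)$ put
\[
(-\D_g)^s u:=\sum_{k\geq1}\lambda_k^s\,(u,\phi_k)_{L^2(M,dV_g)}\,\phi_k .
\]
Let $O\subset M$ be open and non-empty. For $f\in C_c^\infty(O)$ with
$\int_M f\,dV_g=0$, let $L_{s,O}f$ be the restriction to $O$ of the solution of
$(-\D_g)^su=f$ with mean zero.

\begin{thm}[\cite{FGKU21}]
\label{thm:FGKU}
Let $s\in(0,1)$. Let $(M_1,g_1)$, $(M_2,g_2)$ be smooth, closed, connected Riemannian
manifolds of dimension $n\geq2$ with a common non-empty open subset $O$. If
$g_1|_O=g_2|_O$ and $L^1_{s,O}=L^2_{s,O}$, then $\Phi^*g_2=g_1$ for some diffeomorphism
$\Phi:M_1\to M_2$.
\end{thm}

When $g|_O$ is unknown, it is natural to regard sources as densities. Following
\cite{CR25}, we therefore set $\bar L_{s,O}f:=u^f|_O$ for $f\in C_c^\infty(O)$, where
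\begin{equation}
\label{eq:source}
\sqrt{\det g}\,(-\D_g)^su^f=f\ \text{ in }M,\qquad \int_M u^f\,dV_g=0 .
\end{equation}
This problem is solvable exactly when $\int f\,dx=0$, a condition which does not involve
$g$. Here and below, $\det g$, $dx$, the balls $B_r(x_0)$ and the smoothness of test
functions refer to fixed local coordinates. We write $\langle\cdot,\cdot\rangle$ for
the pairing of $H^{-s}(M)$ and $H^s(M)$ which extends the Hermitian product of
$L^2(M,dV_g)$. The quantity to be reconstructed is
\[
\tilde C_\alpha(g)(x_0):=\Big(\det(g(x_0))^{\frac1{2s}}\;
\alpha\cdot g^{-1}(x_0)\alpha\Big)^{1/2},\qquad \alpha\in\mathbb S^{n-1}.
\]
Our main result is \cite[Theorem 2]{CR25}, with continuity in place of $C^4$ regularity.

\begin{thm}[Source-to-solution measurements]
\label{thm:source}
Let $s\in(0,1)$. Let $M$ be a closed, connected $C^1$ manifold of dimension $n\geq2$
with a continuous Riemannian metric $g$. Let $O\subset M$ be open, $x_0\in O$ and
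$\alpha\in\mathbb S^{n-1}$. Then there are functions $f_N\in C_c^\infty(O)$, $N\in\N$,
which are independent of $g$, are supported in $B_{1/N}(x_0)$ and satisfy
$\int f_N\,dx=0$, such that
\[
\lim_{N\to\infty}N^{2s+\frac n2}
\Big\langle f_N,\frac1{\sqrt{\det g}}\,\bar L_{s,O}f_N\Big\rangle
=\big(\tilde C_\alpha(g)(x_0)\big)^{-2s}.
\]
\end{thm}

The same argument treats the solution-to-source operator
\[
\tilde L_{s,O}u:=\big(\sqrt{\det g}\,(-\D_g)^su\big)\big|_O,\qquad u\in C_c^\infty(O),
\]
and gives \cite[Theorem 3]{CR25}, with continuity in place of $C^2$ regularity.

\begin{thm}[Solution-to-source measurements]
\label{thm:solution}
Under the hypotheses of Theorem \ref{thm:source}, there are functions
$u_N\in C_c^\infty(O)$, $N\in\N$, which are independent of $g$ and are supported in
$B_{1/N}(x_0)$, such that
\[
\lim_{N\to\infty}N^{-2s+\frac n2}
\Big\langle u_N,\frac1{\sqrt{\det g}}\,\tilde L_{s,O}u_N\Big\rangle
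=\big(\tilde C_\alpha(g)(x_0)\big)^{2s}.
\]
Moreover, the sequence $(N^{\frac n4-s}u_N)_{N\in\N}$ is bounded in $H^s(M)$.
\end{thm}

In both pairings the factor $1/\sqrt{\det g}$ cancels against $dV_g$, so they can be
computed from the measurements alone. This leads to the recovery of the metric.

\begin{cor}
\label{cor:metric}
Let $s\in(0,1)$, and let $(M_1,g_1)$, $(M_2,g_2)$ be as in Theorem \ref{thm:source},
with a common non-empty open subset $O$. If $\bar L^1_{s,O}=\bar L^2_{s,O}$ or
$\tilde L^1_{s,O}=\tilde L^2_{s,O}$, then $g_1|_O=g_2|_O$.
\end{cor}

\begin{rmk}[Comparison with the statements in \cite{CR25}]
\label{rmk:compare}
Three points deserve comment.
\begin{itemize}
\item[(i)] In \cite{CR25} each limit carries a factor $\tilde c$ which depends only on
$s$. As printed, $\tilde c$ is negative. Both pairings are non-negative by
\eqref{eq:pairings} below, so it has to be read as $|\tilde c|$. Multiplying our test
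functions by $|\tilde c|^{1/2}$ produces this factor.
\item[(ii)] The mean value condition is printed there as $\int_Mf_N\,dV_g=0$. No
non-zero function satisfies this for every $g$. The condition required by
\eqref{eq:source}, and the one used in \cite[Section 4.2]{CR25}, is $\int f_N\,dx=0$.
\item[(iii)] The supports are stated there to lie in $B_{1/N}(x_0)$, while the functions
constructed there live at the scale $N^{-1/2}$. We obtain the stated radius, and
Remark \ref{rmk:scales} covers the other scale. We also need no subsequence
$N_{k,\alpha}$.
\end{itemize}
\end{rmk}

\subsection{Main ideas}

We test with a wave packet $\psi$ of frequency $\tau\alpha$ which concentrates at $x_0$.
Let $E_t$ be the quadratic form of $(-\D_g)^t$, and put $\rho=\sqrt{\det g}$ and
$\kappa=(\tilde C_\alpha(g)(x_0))^{2s}$. The two measured quantities are
\[
a=\tau^{-2s}E_s(\psi),\qquad b=\tau^{2s}E_{-s}(\psi/\rho).
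\]
We do not expand either of them. Instead we prove three inequalities,
\begin{equation}
\label{eq:three}
a\leq\kappa+o(1),\qquad b\leq\kappa^{-1}+o(1),\qquad ab\geq1+o(1),
\end{equation}
which force $a\to\kappa$ and $b\to\kappa^{-1}$.

The last inequality is Cauchy--Schwarz. For the first two, H\"older's inequality reduces
the orders $\pm s$ to the orders $0$ and $\pm1$. Of these, only $E_{-1}$ is nonlocal, and
it is bounded by the energy of any vector field with divergence $\psi$. The difficulty
is that the best field points in a direction which depends on $g(x_0)$, whereas $\psi$
must not depend on $g$. We resolve this by taking $\psi$ to be a Euclidean Laplacian.
Indeed, $\D w=\nabla\cdot((I+S)\nabla w)$ for every constant antisymmetric matrix $S$,
so $S$ can turn the field into the best direction without changing the source.

\subsection{Applications}

As in \cite[Theorem 4]{CR25}, the hypothesis on $g|_O$ can now be dropped from
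Theorem \ref{thm:FGKU}. This application is the only place where we use that theorem.

\begin{thm}
\label{thm:global}
Let $s\in(0,1)$. Let $(M_1,g_1)$, $(M_2,g_2)$ be smooth, closed, connected Riemannian
manifolds of dimension $n\geq2$ with a common non-empty open subset $O$. If
$\bar L^1_{s,O}=\bar L^2_{s,O}$, then the two manifolds are isometric.
\end{thm}

\subsection{Relation to the literature}

The study of fractional Calder\'on problems began with \cite{GSU20}. The recovery of a
closed manifold was initiated in \cite{F24}, achieved in \cite{FGKU21} and revisited in
\cite{R23}. For exterior data see \cite{FGKRSU25}.

We know of two earlier ways of finding the metric on $O$. The first is that of
\cite{CR25}, which is the work closest to ours and to which the reconstruction formulas
are due. It passes to the extension problem of \cite{CS07,ST10}, builds approximate
solutions from a hierarchy of Bessel equations, and estimates the remainders separately
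for Dirichlet and Neumann data. For $s=1/2$, approximate solutions were used earlier in
\cite{LNZ24}. This method also describes the solutions of the extension problem in the
half space, which we do not discuss. The second way, mentioned in \cite{CR25} and used in
\cite{FKU26}, is to read off a principal symbol. It rests on Seeley's theorem \cite{S67}
that powers of an elliptic operator with smooth coefficients are pseudodifferential.
The work then lies in the construction of a parametrix for the resolvent, and metrics of
finite regularity need further arguments. The proof below requires only the eigenfunction
expansion and never differentiates the metric. For other nonlocal operators, coefficients
on the measurement set are recovered in \cite{CRZ22,L26,UZ26}.

Our ingredients are classical. Localized oscillating data go back to
\cite{KV84,SU88,B01,NT01}. Parts (a) and (c) of Lemma \ref{lem:energy} are the moment
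inequality and Thomson's principle. The joint use of the Dirichlet and Thomson principles
in impedance tomography appears in \cite{BK90}, and the addition of a constant
antisymmetric matrix is familiar from the translation method for composites \cite{M02}.
Our contribution is to combine these tools into \eqref{eq:three}.

\subsection{Outline of the article}

Section \ref{sec:prelim} introduces the energies and the wave packets.
Section \ref{sec:DtN} proves the first inequality in \eqref{eq:three}.
Section \ref{sec:NtD} proves the other two and deduces Theorems \ref{thm:source} and
\ref{thm:solution}. Corollary \ref{cor:metric} and Theorem \ref{thm:global} follow in
Section \ref{sec:appl}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Sets and notation}

We fix $x_0\in O$ and $\alpha\in\mathbb S^{n-1}$, and translate the coordinates so that
$x_0=0$. Let $U\subset O$ be a ball around $0$ whose closure lies in the chart. Then $g$
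and $g^{-1}$ are bounded on $U$. Functions with compact support in $U$ are extended by
zero to $M$. The operators $\nabla$ and $\D$ are Euclidean, functions are complex valued,
and $\xi\cdot\zeta=\sum_j\xi_j\zeta_j$. We put
\[
\rho:=\sqrt{\det g},\qquad \rho_0:=\rho(0),\qquad q:=\alpha\cdot g^{-1}(0)\alpha,\qquad
\kappa:=\rho_0q^s=\big(\tilde C_\alpha(g)(x_0)\big)^{2s}.
\]

\subsection{Function spaces and energies}

Let $(u,v):=\int_Mu\ol v\,dV_g$. As usual, $-\D_g$ is the self-adjoint operator of the
closed form $\int_M|dv|_g^2\,dV_g$ on $H^1(M)$. By Rellich's theorem and connectedness,
it has an eigenbasis as in the introduction, with $\phi_0$ constant. For $v\in L^2(M)$
and $t\in[-1,1]$ we set
\[
v_k:=(v,\phi_k),\qquad E_t(v):=\sum_{k\geq1}\lambda_k^t|v_k|^2 .
\]
Thus $E_0(v)\leq(v,v)$. We have $v\in H^1(M)$ if and only if $E_1(v)<\infty$, and then
$E_1(v)=\int_M|dv|_g^2\,dV_g$. We use the norm
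$\|v\|_{H^s(M)}^2=\sum_{k\geq0}(1+\lambda_k)^s|v_k|^2$, which is at most $(v,v)+E_s(v)$.

Let $u,f\in C_c^\infty(U)$ with $\int f\,dx=0$. Then $(f/\rho,1)=0$, and the solution of
\eqref{eq:source} is $u^f=\sum_{k\geq1}\lambda_k^{-s}(f/\rho)_k\phi_k$. Hence
\begin{equation}
\label{eq:pairings}
\langle u,\rho^{-1}\tilde L_{s,O}u\rangle=E_s(u),\qquad
\langle f,\rho^{-1}\bar L_{s,O}f\rangle=(f/\rho,u^f)=E_{-s}(f/\rho).
\end{equation}

\begin{lem}
\label{lem:energy}
Let $v\in H^1(M)$, $h\in L^2(M)$ and $Y\in C_c^\infty(U;\C^n)$.
\begin{itemize}
\item[(a)] $E_s(v)\leq E_0(v)^{1-s}E_1(v)^s$ and $E_{-s}(h)\leq E_0(h)^{1-s}E_{-1}(h)^s$.
\item[(b)] If $(h,1)=0$, then $|(v,h)|^2\leq E_s(v)E_{-s}(h)$.
\item[(c)] If $h=\rho^{-1}\nabla\cdot Y$, then
$E_{-1}(h)\leq\int_U\rho^{-1}gY\cdot\ol Y\,dx$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is H\"older's inequality for the defining sums. Part (b) is the Cauchy--Schwarz
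inequality for $(v,h)=\sum_{k\geq1}\lambda_k^{s/2}v_k\,\lambda_k^{-s/2}\ol{h_k}$.

For (c), let $z:=\sum_{k\geq1}\lambda_k^{-1}h_k\phi_k$. Then $E_1(z)=E_{-1}(h)<\infty$, so
$z\in H^1(M)$. Integration by parts and the Cauchy--Schwarz inequality give
\[
E_{-1}(h)=(h,z)=-\int_UY\cdot\nabla\ol z\,dx
\leq\Big(\int_U\rho^{-1}gY\cdot\ol Y\,dx\Big)^{\frac12}
\Big(\int_U\rho\,g^{-1}\nabla z\cdot\nabla\ol z\,dx\Big)^{\frac12}.
\]
The last factor is at most $E_1(z)^{1/2}=E_{-1}(h)^{1/2}$, and (c) follows.
\end{proof}

\subsection{Wave packets}

Fix $\eta\in C_c^\infty(B_1(0))$ with $\int|\eta|^2\,dx=1$. For $\tau>0$ and
$B_r(0)\subset U$ we define
\begin{equation}
\label{eq:packet}
w(x):=r^{-\frac n2}\eta(x/r)\,e^{i\tau\alpha\cdot x},\qquad D:=\frac1{i\tau}\nabla,\qquad
\psi:=D\cdot Dw=-\tau^{-2}\D w .
\end{equation}
The function $\psi\in C_c^\infty(B_r(0))$ is independent of $g$ and satisfies
$\int\psi\,dx=0$. Unless stated otherwise, all limits are taken as
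\begin{equation}
\label{eq:regime}
r\to0\quad\text{and}\quad\tau r\to\infty .
\end{equation}
We write $V\simeq W$ if $V-W\to0$ in $L^2(U,dx)$.

\begin{lem}
\label{lem:packet}
\begin{itemize}
\item[(a)] We have $Dw\simeq\alpha w$, $\psi\simeq w$ and $D\psi\simeq\alpha w$.
\item[(b)] Let $A:U\to\R^{m\times m}$ be bounded and continuous, and let $\xi\in\R^m$. If
$V\simeq\xi w$, then $\int_UAV\cdot\ol V\,dx\to A(0)\xi\cdot\xi$.
\end{itemize}
\end{lem}

\begin{proof}
For each multi-index $\mu$, the product rule and the substitution $x=ry$ give
\[
\|D^\mu w-\alpha^\mu w\|_{L^2}
=\big\|\big(\alpha+(i\tau r)^{-1}\nabla\big)^\mu\eta-\alpha^\mu\eta\big\|_{L^2}\to0 .
\]
Since $|\alpha|=1$, this proves (a). In (b), $A$ is bounded and $\|w\|_{L^2}=1$, so
replacing $V$ by $\xi w$ changes the integral by $o(1)$. It then equals
$\int(A(ry)\xi\cdot\xi)\,|\eta(y)|^2\,dy$, which tends to $A(0)\xi\cdot\xi$.
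\end{proof}

\section{The Solution-to-Source Problem -- An Upper Bound}
\label{sec:DtN}

For positive orders, both endpoints of the interpolation are local.

\begin{prop}
\label{prop:plus}
We have $\tau^{-2s}E_s(\psi)\leq\kappa+o(1)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:packet},
\[
E_0(\psi)\leq\int_U\rho|\psi|^2\,dx\to\rho_0,\qquad
\tau^{-2}E_1(\psi)=\int_U\rho\,g^{-1}D\psi\cdot\ol{D\psi}\,dx\to\rho_0q .
\]
Lemma \ref{lem:energy}(a) now yields
$\tau^{-2s}E_s(\psi)\leq\rho_0^{1-s}(\rho_0q)^s+o(1)=\kappa+o(1)$.
\end{proof}

\section{The Source-to-Solution Problem -- An Upper Bound and Duality}
\label{sec:NtD}

\subsection{The upper bound}

For negative orders we write $\psi$ as the divergence of a suitable field.

\begin{prop}
\label{prop:minus}
We have $\tau^{2s}E_{-s}(\psi/\rho)\leq\kappa^{-1}+o(1)$.
\end{prop}

\begin{proof}
Let $\beta:=q^{-1}g^{-1}(0)\alpha$, so that $\alpha\cdot\beta=1$ and
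$g(0)\beta\cdot\beta=q^{-1}$. The matrix $S:=\beta\alpha^T-\alpha\beta^T$ is
antisymmetric, and $(I+S)\alpha=\beta$. Put $X:=(I+S)Dw$. Since
$\sum_{j,\ell}S_{j\ell}D_jD_\ell w=0$ and $Dw\simeq\alpha w$, we have
\[
D\cdot X=\psi\qquad\text{and}\qquad X\simeq\beta w .
\]
Lemma \ref{lem:energy}(c) with $Y=X/(i\tau)$ and Lemma \ref{lem:packet} give
\[
E_0(\psi/\rho)\leq\int_U\rho^{-1}|\psi|^2\,dx\to\frac1{\rho_0},\qquad
\tau^2E_{-1}(\psi/\rho)\leq\int_U\rho^{-1}gX\cdot\ol X\,dx\to\frac1{\rho_0q}.
\]
Lemma \ref{lem:energy}(a) now yields
$\tau^{2s}E_{-s}(\psi/\rho)\leq\rho_0^{s-1}(\rho_0q)^{-s}+o(1)=\kappa^{-1}+o(1)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:source} and \ref{thm:solution}}

Each of the two upper bounds gives the missing lower bound for the other problem.

\begin{proof}[Proof of Theorems \ref{thm:source} and \ref{thm:solution}]
\emph{Step 1: Duality.} Let $a:=\tau^{-2s}E_s(\psi)$ and $b:=\tau^{2s}E_{-s}(\psi/\rho)$.
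Since $(\psi/\rho,1)=\int\psi\,dx=0$, Lemmas \ref{lem:energy}(b) and \ref{lem:packet} give
\[
ab\geq|(\psi,\psi/\rho)|^2=\Big(\int_U|\psi|^2\,dx\Big)^2\to1 .
\]
Combining this with Propositions \ref{prop:plus} and \ref{prop:minus}, we find
\[
\frac{1+o(1)}{\kappa^{-1}+o(1)}\leq a\leq\kappa+o(1),\qquad
\frac{1+o(1)}{\kappa+o(1)}\leq b\leq\kappa^{-1}+o(1).
\]
Therefore $a\to\kappa$ and $b\to\kappa^{-1}$.

\emph{Step 2: Normalization.} Take $r=1/N$ and $\tau=N^2$, which satisfy \eqref{eq:regime}
as $N\to\infty$, and set
\begin{equation}
\label{eq:data}
f_N:=N^{-s-\frac n4}\tau^s\psi,\qquad u_N:=N^{s-\frac n4}\tau^{-s}\psi .
\end{equation}
For the finitely many $N$ with $B_{1/N}(0)\not\subset U$, set $f_N=u_N=0$. These functions
are smooth, independent of $g$ and supported in $B_{1/N}(0)$, and $\int f_N\,dx=0$. By
\eqref{eq:pairings} and Step 1,
\[
N^{2s+\frac n2}\langle f_N,\rho^{-1}\bar L_{s,O}f_N\rangle=b\to\kappa^{-1},\qquad
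N^{-2s+\frac n2}\langle u_N,\rho^{-1}\tilde L_{s,O}u_N\rangle=a\to\kappa .
\]
Finally, $\|N^{\frac n4-s}u_N\|_{H^s(M)}^2\leq\tau^{-2s}(\psi,\psi)+a$ is bounded.
\end{proof}

\begin{rmk}[Other scales]
\label{rmk:scales}
The two limits hold for the functions \eqref{eq:data} with any $r=r_N$ and $\tau=\tau_N$
satisfying \eqref{eq:regime}. The choice $r=N^{-1/2}$, $\tau=N$ gives
$f_N=-N^{-2}\D\big(\eta(\sqrt Nx)e^{iN\alpha\cdot x}\big)$, which has the width and
frequency of the data in \cite{CR25}. With $r=N^{-2}$ and $\tau=N^3$, the supports
eventually lie in the geodesic ball of radius $1/N$ of any given metric.
\end{rmk}

\begin{rmk}[Measurable metrics]
Suppose that $g$ is only measurable, with $g$ and $g^{-1}$ locally bounded in charts.
Continuity was used only in the last sentence of the proof of Lemma \ref{lem:packet}(b),
and there it suffices that $0$ is a Lebesgue point of $A$. The coefficients $A$ which
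occur are $1$, $\rho^{\pm1}$, $\rho g^{-1}$ and $\rho^{-1}g$. They are locally Lipschitz
functions of the positive definite matrix $g$, so they inherit its Lebesgue points. Hence
Theorems \ref{thm:source} and \ref{thm:solution} hold at every Lebesgue point $x_0\in O$
of $g$.
\end{rmk}

\section{Proof of the Applications}
\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:metric}]
Fix $x_0\in O$ and a common chart around it. The test functions are the same for both
metrics, so by Theorem \ref{thm:source} or \ref{thm:solution} the numbers
$\tilde C_\alpha(g_j)(x_0)$ agree for $j=1,2$ and all $\alpha\in\mathbb S^{n-1}$. By
polarization, the symmetric matrices $G_j:=\det(g_j(x_0))^{\frac1{2s}}g_j^{-1}(x_0)$ agree.
Now $\det G_j=\det(g_j(x_0))^{\frac{n-2s}{2s}}$ and $n>2s$. Hence
\[
g_j(x_0)=(\det G_j)^{\frac1{n-2s}}\,G_j^{-1},
\]
and $g_1(x_0)=g_2(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
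By Corollary \ref{cor:metric}, $g_1$ and $g_2$ restrict to the same metric $g$ on $O$. For
$f\in C_c^\infty(O)$ with $\int_Of\,dV_g=0$ we have
$L^j_{s,O}f=\bar L^j_{s,O}(\sqrt{\det g}\,f)$. Thus $L^1_{s,O}=L^2_{s,O}$, and
Theorem \ref{thm:FGKU} applies.
\end{proof}

\begin{thebibliography}{FGKRSU25}

\bibitem[BK90]{BK90}
J.~G. Berryman and R.~V. Kohn.
Variational constraints for electrical-impedance tomography.
\emph{Phys. Rev. Lett.} 65 (1990), 325--328.

\bibitem[Bro01]{B01}
R.~M. Brown.
Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise
result. \emph{J. Inverse Ill-Posed Probl.} 9 (2001), 567--574.

\bibitem[CS07]{CS07}
L. Caffarelli and L. Silvestre.
An extension problem related to the fractional Laplacian.
\emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem[CR25]{CR25}
X. Cheng and A. R\"uland.
Boundary reconstruction for the anisotropic fractional Calder\'on problem.
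arXiv:2502.12287.

\bibitem[CRZ22]{CRZ22}
G. Covi, J. Railo and P. Zimmermann.
The global inverse fractional conductivity problem. arXiv:2204.04325.

\bibitem[Fei24]{F24}
A. Feizmohammadi.
Fractional Calder\'on problem on a closed Riemannian manifold.
\emph{Trans. Amer. Math. Soc.} 377 (2024), 2991--3013.

\bibitem[FGKRSU25]{FGKRSU25}
A. Feizmohammadi, T. Ghosh, K. Krupchyk, A. R\"uland, J. Sj\"ostrand and G. Uhlmann.
Fractional anisotropic Calder\'on problem with external data. arXiv:2502.00710.

\bibitem[FGKU21]{FGKU21}
A. Feizmohammadi, T. Ghosh, K. Krupchyk and G. Uhlmann.
Fractional anisotropic Calder\'on problem on closed Riemannian manifolds.
arXiv:2112.03480.

\bibitem[FKU26]{FKU26}
A. Feizmohammadi, K. Krupchyk and G. Uhlmann.
Fractional Calder\'on problem with a potential. arXiv:2610.06766.

\bibitem[GSU20]{GSU20}
T. Ghosh, M. Salo and G. Uhlmann.
The Calder\'on problem for the fractional Schr\"odinger equation.
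\emph{Anal. PDE} 13 (2020), 455--475.

\bibitem[KV84]{KV84}
R. Kohn and M. Vogelius.
Determining conductivity by boundary measurements.
\emph{Comm. Pure Appl. Math.} 37 (1984), 289--298.

\bibitem[Lin26]{L26}
Y.-H. Lin.
Recovering stable kernels from exterior measurements. arXiv:2606.06427.

\bibitem[LNZ24]{LNZ24}
Y.-H. Lin, G. Nakamura and P. Zimmermann.
The Calder\'on problem for the Schr\"odinger equation in transversally anisotropic
geometries with partial data. arXiv:2408.08298.

\bibitem[Mil02]{M02}
G.~W. Milton.
\emph{The Theory of Composites}. Cambridge University Press, 2002.

\bibitem[NT01]{NT01}
G. Nakamura and K. Tanuma.
Local determination of conductivity at the boundary from the Dirichlet-to-Neumann map.
\emph{Inverse Problems} 17 (2001), 405--419.

\bibitem[R\"ul23]{R23}
A. R\"uland.
Revisiting the anisotropic fractional Calder\'on problem using the Caffarelli--Silvestre
extension. arXiv:2309.00858.

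\bibitem[See67]{S67}
R.~T. Seeley.
Complex powers of an elliptic operator.
\emph{Proc. Sympos. Pure Math.} 10 (1967), 288--307.

\bibitem[ST10]{ST10}
P.~R. Stinga and J.~L. Torrea.
Extension problem and Harnack's inequality for some fractional operators.
\emph{Comm. Partial Differential Equations} 35 (2010), 2092--2122.

\bibitem[SU88]{SU88}
J. Sylvester and G. Uhlmann.
Inverse boundary value problems at the boundary -- continuous dependence.
\emph{Comm. Pure Appl. Math.} 41 (1988), 197--219.

\bibitem[UZ26]{UZ26}
G. Uhlmann and P. Zimmermann.
Fractional Calder\'on problem with $L^\infty$-conductivities. arXiv:2610.17524.

\end{thebibliography}

\end{document}
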